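\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1: #2.}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Global Solutions of Hasselmann-type Climate Models with Stochastic Lie Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the idealized atmosphere--ocean model of Crisan, Holm and Korn, in which a compressible atmosphere subject to stochastic advection by Lie transport (SALT) drives a deterministic ocean through its expected wind. We prove that the SALT model has a global, probabilistically strong solution for all data in $H^s$, $s\ge2$, and all noise fields in the class considered by those authors. The solution is pathwise unique if the noise is divergence-free, whatever its amplitude, or more generally if its divergence is small. It is also unique if the noise is non-degenerate, and hence for a dense $G_\delta$ set of noise fields. The deterministic and Lagrangian-averaged (LA-SALT) models have unique global solutions without any such restriction. The main estimate combines an $L^1$ bound on the absolute vorticity with a Bernstein-type argument for the velocity potential. Uniqueness for SALT noise that is both strongly compressible and degenerate remains open.
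\end{abstract}

\tableofcontents

\section{Introduction}

Hasselmann \cite{Has} proposed to regard the climate as a slow system that integrates a fast random weather. Crisan, Holm and Korn \cite{CHK} turned this picture into a family of partial differential equations, patterned on the intermediate coupled models used for El Ni\~no. A compressible two-dimensional atmosphere is coupled to an incompressible ocean. The atmosphere is deterministic, or subject to SALT \cite{Ho15}, or subject to LA-SALT \cite{DHL}. In the stochastic versions the ocean stays deterministic and is forced by the expected wind.

The analysis in \cite{CHK} is local in time. It gives unique local solutions of the deterministic and LA-SALT models, in the second case with a loss of two derivatives. For SALT it gives a local martingale solution, conditionally on an unverified convergence property of certain cut-off functions, and no uniqueness. The trouble is that an expectation cannot be localized by stopping times. The recent survey \cite{Ho26} still records local results. Sharma and Korn \cite[Remark 1.1]{SK}, who simulate a variant of the model, list the well-posedness of the coupled SALT system as an open problem.

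A global theory meets two obstacles. The first is that the atmospheric velocity solves a vector Burgers equation, for which the energy estimate does not close. Global results in several dimensions rest on the maximum principle of Kiselev and Ladyzhenskaya \cite{KL}. This principle survives additive noise \cite{BGN} and multiplicative noise that is constant in space \cite{DGWZ,BDZZ}; Lie transport is treated in one dimension in \cite{ABT}. In our case the noise stretches the velocity at a rate that depends on position. Removing it by a change of variables leaves a term quadratic in the velocity, and the maximum principle then gives only a local bound. We recover a stronger quadratic damping from Kelvin's circulation theorem: the vorticity is bounded in $L^1$, so a very large velocity is nearly a constant plus a gradient. For gradients the damping is expressed by a Bernstein estimate of the kind proved by Hamilton \cite{Ham} for the heat equation.

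The second obstacle is that the system is of McKean--Vlasov type with coefficients that are only locally Lipschitz. In that generality uniqueness can fail \cite{Sch}. We prove it in two ways. One uses exponential moments. The other uses a Girsanov control of the low modes, an idea taken from the ergodic theory of SPDEs \cite{HM} and from its use for uniqueness in \cite{KuS}.

\begin{enumerate}
\item Main content of the paper
\begin{enumerate}
\item Global existence for the SALT model, for all data and all noise fields, with an exponential moment for the maximal wind speed (Theorem \ref{th:main}(a)).
\item Pathwise uniqueness and continuous dependence for weakly compressible noise, for non-degenerate noise, and for generic noise (Theorem \ref{th:main}(b),(c)).
\item Global existence and uniqueness for the deterministic and LA-SALT models, with no loss of derivatives (Theorems \ref{th:det} and \ref{th:LA}).
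\end{enumerate}
\item Plan of the paper
\begin{enumerate}[(1)]
\item The rest of this section states the three models.
\item Section \ref{sec:det} treats the deterministic model.
\item Section \ref{sec:stoch} treats SALT and then LA-SALT.
\item Section \ref{sec:end} lists what remains open. Two appendices contain auxiliary lemmas.
\end{enumerate}
\end{enumerate}

\subsection{The Deterministic Climate Model}

Write $\psi=(u,\theta)$ for the velocity and temperature of the atmosphere and $(v,\Theta)$ for those of the ocean. Let $u^\perp=(-u_2,u_1)$, and let $\Pi u=\nabla^\perp\Delta^{-1}\curl u$ be the divergence-free, mean-zero part of $u$. The atmosphere satisfies
\begin{equation}\label{det}
\begin{aligned}
\partial_tu+u\cdot\nabla u+fu^\perp+\beta\nabla\theta&=\nu\Delta u,\\
\partial_t\theta+u\cdot\nabla\theta&=\gamma(\theta-\Theta)+\kappa\Delta\theta,
\end{aligned}
\end{equation}
and the ocean satisfies
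\begin{equation}\label{ocean}
\begin{aligned}
\partial_tv+v\cdot\nabla v+f_ov^\perp+\nabla p&=\sigma(v-F)+\nu_o\Delta v,\qquad \dv v=0,\\
\partial_t\Theta+v\cdot\nabla\Theta&=\kappa_o\Delta\Theta,
\end{aligned}
\end{equation}
with wind forcing $F=\Pi u$. Here $\nu,\kappa,\nu_o,\kappa_o>0$, $\gamma,\sigma\le0$ and $f,f_o,\beta\in\mathbb R$ are constants. In \cite{CHK}, $f=\beta=1/Ro^a$.

\subsection{The SALT Climate Model}

Let $(W^i)_{i\ge1}$ be independent Brownian motions on a stochastic basis $(\Xi,\mathcal F,(\mathcal F_t),\PP)$. Fix an integer $s\ge2$. As in \cite{CHK}, the noise fields $\xi=(\xi_i)$ belong to the Banach space $\mathcal X$ defined by
\[
\|\xi\|_{\mathcal X}^2=\sum_i\|\xi_i\|_{C^{s+3}}^2<\infty ,
\]
where the $C^j$ norm is the sum of the sup norms of the derivatives of order at most $j$. Put
\[
\Lie_\zeta u=\zeta\cdot\nabla u+u_j\nabla\zeta^j,\qquad g_i=f\xi_i^\perp+\beta\nabla(R\cdot\xi_i).
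\]
We take the Coriolis potential $R$ smooth and periodic, so that $g_i$ is periodic. No relation between $R$ and $f$ is used. The SALT atmosphere is
\begin{equation}\label{salt}
\begin{aligned}
du+[u\cdot\nabla u+fu^\perp+\beta\nabla\theta-\nu\Delta u]\,dt+\sum_i(\Lie_{\xi_i}u+g_i)\circ dW^i&=0,\\
d\theta+[u\cdot\nabla\theta-\gamma(\theta-\Theta)-\kappa\Delta\theta]\,dt+\sum_i\xi_i\cdot\nabla\theta\circ dW^i&=0.
\end{aligned}
\end{equation}
The SALT model consists of \eqref{salt} and \eqref{ocean} with $F=\E\,\Pi u$.

Let $q=\curl u+f$ be the absolute vorticity. Since $\Lie_\zeta u=\nabla(\zeta\cdot u)+(\curl u)\zeta^\perp$, the velocity equation can be written
\begin{equation}\label{lamb}
du+\big[\nabla(\tfrac12|u|^2+\beta\theta)+qu^\perp-\nu\Delta u\big]dt
+\sum_i\big[\nabla(\xi_i\cdot(u+\beta R))+q\xi_i^\perp\big]\circ dW^i=0 .
\end{equation}
Its curl is the local form of Kelvin's theorem:
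\begin{equation}\label{vort}
dq+[\dv(qu)-\nu\Delta q]\,dt+\sum_i\dv(q\xi_i)\circ dW^i=0 .
\end{equation}

\subsection{The LA-SALT Climate Model}

In this version the transporting drift is $\hat u=\E u$:
\begin{equation}\label{la}
\begin{aligned}
du+[\Lie_{\hat u}u+f\hat u^\perp+\beta\nabla(R\cdot\hat u+\theta)-\nu\Delta u]\,dt+\sum_i(\Lie_{\xi_i}u+g_i)\circ dW^i&=0,\\
d\theta+[\hat u\cdot\nabla\theta-\gamma(\theta-\Theta)-\kappa\Delta\theta]\,dt+\sum_i\xi_i\cdot\nabla\theta\circ dW^i&=0.
\end{aligned}
\end{equation}
The ocean is again \eqref{ocean}, with $F=\Pi\hat u$.

\section{Global Existence and Uniqueness for the Deterministic Climate Model}\label{sec:det}

\noindent\emph{Domain and data.} We work on $\Omega=\mathbb R^2/\mathbb Z^2$; other periods follow by rescaling. The initial data $(u_0,\theta_0,v_0,\Theta_0)\in H^s$ are deterministic, and $v_0=\Pi v_0$.

\medskip\noindent\emph{Spaces and standard estimates.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
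\[
\ZZ^s_T=C([0,T];H^s)\cap L^2(0,T;H^{s+1}).
\]
A function is in $\ZZ^s$ if it is in $\ZZ^s_T$ for every $T$. We use the Gagliardo--Nirenberg--Moser inequality
\begin{equation}\label{moser}
\|\chi_1\nabla\chi_2\|_{H^{s-1}}\le C\big(\|\chi_1\|_\infty\|\chi_2\|_{H^s}+\|\chi_2\|_\infty\|\chi_1\|_{H^s}\big),
\end{equation}
and the following consequence of the interior parabolic $L^p$ estimates \cite{Kr}.

\begin{quote}
(IR) Let $a(t,x)$ be a symmetric matrix with eigenvalues in $[K^{-1},K]$ that is $K$-Lipschitz in $x$. Suppose that a vector function $U$ satisfies $|U|\le K$ and $|\partial_tU-a:\nabla^2U|\le K(1+|\nabla U|)$ on $(-1,0]\times B_r$. Then on $(-\frac12,0]\times B_{3r/4}$ the gradient $\nabla U$ is bounded and $U$ is $\frac12$-H\"older in time, with bounds depending only on $K$ and $r$.
\end{quote}

Suppose that $|\chi|\le K$ and $|\partial_t\chi-a:\nabla^2\chi|\le K(1+\mu|\nabla\chi|)$ on $(0,t]\times\Omega$, with $\mu\ge1$. Applying (IR) at the length scale $\min(\mu^{-1},t^{1/2})$ gives
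\begin{equation}\label{grad}
\|\nabla\chi(t)\|_\infty\le C(K)\,(\mu+t^{-1/2}).
\end{equation}

\begin{lemma}[The ocean with a given wind]\label{lem:ocean}
For $F=\Pi F\in L^2_{\rm loc}([0,\infty);H^{s-1})$, system \eqref{ocean} has a unique solution in $\ZZ^s$. It satisfies $\|\Theta(t)\|_\infty\le\|\Theta_0\|_\infty$ and $\|\Theta\|_{L^2(0,T;H^1)}\le C_T\|\Theta_0\|_2$. On bounded sets of data in $H^2$ and of winds in $L^2(0,T;H^1)$, the solution in $C([0,T];L^2)$ is a Lipschitz function of the data in $L^2$ and of $F$ in $L^2(0,T;H^{-1})$. For equal data and $t\le T$,
\begin{equation}\label{oceanlip}
\int_0^t\|\Theta_1-\Theta_2\|_\infty^2\le C\int_0^t\|F_1-F_2\|_{H^{-1}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Existence and the bounds are the classical theory of the two-dimensional Navier--Stokes equations \cite{Te} and of a passive scalar. The energy estimate controls $v_1-v_2$ in $C([0,t];L^2)\cap L^2(0,t;H^1)$. The function $\Theta_1-\Theta_2$ solves an advection--diffusion equation with bounded drift and source $-(v_1-v_2)\cdot\nabla\Theta_2$. The $L^2$ norm of this source is at most $C\|v_1-v_2\|_{H^1}\|\Theta_2\|_{H^2}$. Testing with $\Theta_1-\Theta_2$ gives the Lipschitz bound. Testing also with $-\Delta(\Theta_1-\Theta_2)$ and using $H^2\subset L^\infty$ gives \eqref{oceanlip}.
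\end{proof}

With LA-SALT in mind, we treat a slightly more general atmosphere:
\begin{equation}\label{gen}
\begin{aligned}
\partial_tu+u\cdot\nabla u+\epsilon\nabla\tfrac12|u|^2+\beta\nabla\theta&=a_1:\nabla^2u+\mathsf Lu+g,\\
\partial_t\theta+u\cdot\nabla\theta&=a_2:\nabla^2\theta+b_2\cdot\nabla\theta+\gamma(\theta-\Theta).
\end{aligned}
\end{equation}
Here $\epsilon\in\{0,1\}$, the matrices $a_1,a_2$ are positive definite, and $\mathsf L$ is a first-order matrix differential operator. All coefficients, including $b_2$ and $g$, are time-independent and of class $C^{s+1}$.

\begin{theorem}[Global solutions of the deterministic model]\label{th:det}
For all data in $H^s$, system \eqref{gen}, \eqref{ocean} with $F=\Pi u$ has a unique solution in $\ZZ^s$. In particular this holds for \eqref{det}, \eqref{ocean}.
\end{theorem}

\begin{proof}
\step{1}{Local theory}
The nonlinear terms are locally Lipschitz from $H^s$ to $H^{s-1}$. A contraction argument therefore gives a unique maximal solution, which continues as long as its $H^s$ norm is bounded. By \eqref{moser},
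\[
\tfrac{d}{dt}\|\psi\|_{H^s}^2+c\|\psi\|_{H^{s+1}}^2\le C(1+\|\psi\|_\infty^2)(1+\|\psi\|_{H^s}^2)+C\|\Theta\|_{H^{s-1}}^2 .
\]
Using this inequality and Lemma \ref{lem:ocean} alternately, starting from $s=2$, we see that it suffices to bound $\|\psi\|_\infty$. By Schauder theory $\psi$ is classical for $t>0$.

\step{2}{Maximum principles}
Since $\gamma\le0$, we have $\|\theta\|_\infty\le\max(\|\theta_0\|_\infty,\|\Theta_0\|_\infty)$. Let $\mu(t)=1+\sup_{t'\le t}\|u(t')\|_\infty$. By \eqref{grad}, $\|\nabla\theta(t)\|_\infty\le C(\mu(t)+t^{-1/2})$. Multiply the velocity equation by $u$ and absorb the derivatives in $u\cdot\mathsf Lu$ into the dissipation:
\[
\big(\partial_t+(1+\epsilon)u\cdot\nabla-a_1:\nabla^2\big)\tfrac12|u|^2\le C(1+|u|^2)+|\beta||u||\nabla\theta| .
\]
Hence $\mu(t)\le\mu(0)+C\int_0^t(\mu(t')+t'^{-1/2})\,dt'$, and Gronwall's inequality concludes the proof.
\end{proof}

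\section{The Stochastic Climate Models}\label{sec:stoch}

\subsection{The SALT model}

\begin{definition}\label{def:sol}
A global pathwise solution of the SALT model consists of an adapted process $\psi$ with paths in $\ZZ^s$ and a deterministic pair $(v,\Theta)\in\ZZ^s$, with the prescribed initial values. We require that $\E\|u(t)\|_2$ is locally bounded, that the It\^o form of \eqref{salt} holds in $H^{s-1}$, and that \eqref{ocean} holds with $F=\E\,\Pi u$.
\end{definition}

\noindent{\bf Roadmap of the section.}
We first freeze the ocean, which removes the expectation and makes stopping times available. We pass to coordinates that move with the noise, and prove a pathwise estimate over one short time step (Proposition \ref{prop:step}). Summing over steps gives global existence and exponential moments for the atmosphere (Theorem \ref{th:atm}). We then restore the coupling (Theorem \ref{th:main}).

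\subsubsection*{The atmosphere over a given ocean}

Fix $B\ge\|\theta_0\|_\infty$. Call a deterministic function $\Theta$ \emph{admissible} if $|\Theta|\le B$ and $\Theta\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$. Such a function is locally H\"older continuous in $(t,x)$. The ocean temperature of any solution is admissible with $B=\max(\|\theta_0\|_\infty,\|\Theta_0\|_\infty)$.

Let $E_i\psi=(\Lie_{\xi_i}u,\xi_i\cdot\nabla\theta)$. For $0\le j\le s$, the sum of $E_i$ and its $H^j$-adjoint is bounded on $H^j$ by $C\|\xi_i\|_{C^{s+1}}$. Therefore
\begin{equation}\label{comm}
\begin{gathered}
\sum_i\langle E_i\psi,\psi\rangle_{H^j}^2\le C\|\psi\|_{H^j}^4,\\
\sum_i\Big(\langle E_i^2\psi,\psi\rangle_{H^j}+\|E_i\psi\|_{H^j}^2\Big)\le C\|\psi\|_{H^j}\|\psi\|_{H^{j+1}} .
\end{gathered}
\end{equation}
The letter $\mathcal M$ will denote various continuous local martingales.

\begin{lemma}[Local theory]\label{lem:local}
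Let $\Theta\in L^2_{\rm loc}([0,\infty);H^{s-1})$ be admissible. Then \eqref{salt} has a maximal $H^s$ solution on $[0,T^*)$, which is unique pathwise and in law. For $p\ge2$ and stopping times $\tau\le T$ with $\tau<T^*$,
\begin{equation}\label{Hs}
\E\|\psi\|_{\ZZ^s_\tau}^{2p}\le C\Big(1+\E\sup_{t\le\tau}\|\psi(t)\|_\infty^{(2s+4)p}\Big).
\end{equation}
The constant depends on $\Theta$ only through its norm in $L^2(0,T;H^{s-1})$. In particular $\|\psi\|_\infty$ is unbounded near $T^*$ when $T^*<\infty$.
\end{lemma}

\begin{proof}
By \eqref{comm}, the linear part of the It\^o equation is coercive for the triple $H^{s+1}\subset H^s\subset H^{s-1}$. After multiplication by a cut-off in $\|\psi\|_{H^s}$, the nonlinearity is globally Lipschitz from $H^s$ to $H^{s-1}$. The variational theory for monotone coercive equations and the Yamada--Watanabe theorem \cite{LR} apply, and the cut-off is removed by stopping.

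Put $\mathcal E=1+\|\psi\|_{H^s}^2$ and $y=1+\|\psi\|_\infty$. It\^o's formula, \eqref{moser} and \eqref{comm} give
\[
d\mathcal E+c\|\psi\|_{H^{s+1}}^2dt\le C\big(y^2\mathcal E+\|\Theta\|_{H^{s-1}}^2\big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\mathcal E^2dt .
\]
By interpolation between $L^2$ and $H^{s+1}$, $Cy^2\mathcal E\le\frac c2\|\psi\|_{H^{s+1}}^2+C'y^{2s+4}$. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give \eqref{Hs}. The last claim follows by stopping when $\|\psi\|_\infty$ reaches a given level.
\end{proof}

\subsubsection*{The moving frame}

Let $X_t$ be the stochastic flow of diffeomorphisms \cite{Ku} defined by $dX=\sum_i\xi_i(X)\circ dW^i$, $X_0=\mathrm{id}$. Set
\begin{gather*}
J=\det DX,\qquad a=DX^{-1}DX^{-T},\qquad X^*u=DX^T(u\circ X),\\
z_t=\sum_i\int_0^tX^*g_i\circ dW^i,\qquad w=X^*u+z,\qquad \vartheta=\theta\circ X .
\end{gather*}
The It\^o--Wentzell formula for functions and one-forms \cite{BHLT} removes the noise:
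\begin{equation}\label{frame}
\begin{aligned}
\partial_tw&=X^*(\nu\Delta u-u\cdot\nabla u-fu^\perp-\beta\nabla\theta),\\
\partial_t\vartheta&=(\kappa\Delta\theta-u\cdot\nabla\theta+\gamma(\theta-\Theta))\circ X .
\end{aligned}
\end{equation}
To justify this, apply the formula to a mollification of $\psi$. All terms converge because $\psi\in L^2_tH^3$. The functions $D^3X$ and $D^2z$ are H\"older continuous in $(t,x)$ (Appendix \ref{app:flow}). Thus \eqref{frame} is a parabolic system with H\"older coefficients, and $w,\vartheta$ are classical solutions for $t>0$.

The same change of variables gives two scalar estimates. Let $b$ be a pathwise bounded drift, and suppose that $\rho$ and $\chi$, with paths in $\ZZ^1_T$, satisfy
\begin{align*}
d\rho+[\dv(b\rho)-\nu\Delta\rho-S_1]\,dt+\textstyle\sum_i\dv(\xi_i\rho)\circ dW^i&=0,\\
d\chi+[b\cdot\nabla\chi-\gamma\chi-\kappa\Delta\chi-S_2]\,dt+\textstyle\sum_i\xi_i\cdot\nabla\chi\circ dW^i&=0 .
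\end{align*}
Then $J\,(\rho\circ X)$ solves a parabolic equation in conservation form, and $\chi\circ X$ solves one in non-divergence form. The $L^1$ contraction property and the maximum principle give
\begin{equation}\label{scalar}
\begin{aligned}
\|\rho(t)\|_1&\le\|\rho(0)\|_1+\int_0^t\|S_1\|_1\,dt',\\
\|\chi(t)\|_\infty&\le e^{\gamma t}\|\chi(0)\|_\infty+\int_0^te^{\gamma(t-t')}\|S_2\|_\infty\,dt' .
\end{aligned}
\end{equation}
Apply these to \eqref{vort} and to $\theta$. Since the Biot--Savart kernel lies in $L^{3/2}$, we obtain the deterministic bounds
\begin{equation}\label{kelvin}
\|\theta\|_\infty\le B,\qquad \|q\|_1\le\Gamma:=\|\curl u_0+f\|_1,\qquad \|\Pi u\|_{3/2}\le C(\Gamma+|f|).
\end{equation}

Define
\[
\Lambda(\xi)=\sum_i\|\xi_i\|_{C^5}^2,\qquad \Lambda_0(\xi)=\sum_i\|\dv\xi_i\|_\infty^2 ,
\]
and fix any numbers $\Lambda\ge\Lambda_0>0$ with $\Lambda\ge\Lambda(\xi)$ and $\Lambda_0\ge\Lambda_0(\xi)$. Choose $Z\ge1$, depending only on $f,\beta,R$, with $\sum_i\|g_i\|_{C^4}^2\le Z^2\Lambda$. For $\eta,\varepsilon\in(0,1)$, let $\tau^X>0$ be the first time at which equality holds in one of the inequalities
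\begin{equation}\label{good}
\|X_t-\mathrm{id}\|_{C^3}\le\eta,\qquad \|z_t\|_{C^2}\le Z,\qquad \|\log J_t\|_1\le\varepsilon .
\end{equation}
Appendix \ref{app:flow} proves that, for an absolute constant $c>0$ and all $\tau\le\tau_0(\eta,\varepsilon,\Lambda,\Lambda_0)$,
\begin{equation}\label{exit}
\PP(\tau^X\le\tau)\le3\exp\Big(-\frac c\tau\min\Big\{\frac{\eta^2}{\Lambda},\frac{\varepsilon^2}{\Lambda_0}\Big\}\Big).
\end{equation}

\subsubsection*{One time step}

Decompose $u=m+\nabla\pi+\Pi u$, where $m=\int_\Omega u$ and $\pi=\Delta^{-1}\dv u$ has mean zero. Put
\[
M(t)=\|u(t)\|_\infty,\qquad \Psi(t)=-\min_\Omega\pi(t).
\]
From now on $C_0$ denotes absolute constants, which may change from line to line. The operator $\Delta^{-1}\dv$ maps $L^3$ to $C^{1/3}$, so $0\le\Psi\le C_0M$.

\begin{proposition}\label{prop:step}
There are absolute constants $\eta,c_1\in(0,1)$ with the following property. Let $\alpha\in(0,1]$ and $\varepsilon=c_1\alpha^4$. There are $K,A,\mu_*\ge1$, depending only on $\alpha,B,\Gamma$ and the coefficients of the model other than $\xi$, such that the following holds almost surely for $V=M+K\Psi$. If
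\[
\mu\ge M(0)+\mu_*+A|m(0)|,\qquad 0<\tau\le\min(\alpha/\mu,\tau^X),
\]
then $\tau<T^*$, $M\le\frac98\mu$ on $[0,\tau]$, and
\begin{equation}\label{Vstep}
V(\tau)-V(0)\le
\begin{cases}
\frac14\mu&\text{in all cases},\\[2pt]
-\frac12\mu+(\mu-M(0))&\text{if }\tau=\alpha/\mu .
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ and the constants in $O(\cdot)$ do not depend on $\alpha$, $A$ or $\mu$. We take $\eta$ small, then $A\ge2$ large, and finally $\mu_*\ge A^4$ large. In particular $\frac23I\le a\le2I$ and $\frac12\le J\le2$.

\step{1}{A crude bound}
Let $b=a(w-z)=DX^{-1}(u\circ X)$ and
\[
\DD=\partial_t+b\cdot\nabla-\nu\,a:\nabla^2 .
\]
Insert $u\circ X=DX^{-T}(w-z)$ into \eqref{frame}. The only quadratic term besides $b\cdot\nabla w$ is $DX^T(b\cdot\nabla DX^{-T})(w-z)$. By \eqref{good},
\begin{equation}\label{Dw}
|\DD w+\beta\nabla\vartheta|\le C_0\eta|w|^2+C(1+|w|+|\nabla w|).
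\end{equation}
As long as $\|w\|_\infty\le2\mu$, estimate \eqref{grad} applies to $\vartheta$ and gives $|\nabla\vartheta|\le C(\mu+t^{-1/2})$. Multiplying \eqref{Dw} by $w$ and absorbing $C|w||\nabla w|$ into the dissipation, we get
\begin{equation}\label{Dw2}
\DD\tfrac12|w|^2\le C_0\eta|w|^3+C(1+|w|^2)+C|w|(\mu+t^{-1/2}).
\end{equation}
Since $\tau\le1/\mu$, the maximum principle yields $\|w(t)\|_\infty\le\|w(t')\|_\infty+C_0\eta\mu+C$ for $t'\le t\le\tau$. As $w(0)=u(0)$, a continuity argument shows that the bound $\|w\|_\infty\le2\mu$ persists. By Lemma \ref{lem:local}, $\tau<T^*$. Also $M\le(1+C_0\eta)(\|w\|_\infty+Z)$, so
\begin{equation}\label{crude}
M(t)\le\|w(t')\|_\infty+\tfrac18\mu\qquad(0\le t'\le t\le\tau).
\end{equation}
In particular $M(t)\le M(0)+\frac18\mu$.

\step{2}{A mollified potential}
Write $\omega=\curl u$ and use $\Delta u=\nabla\dv u+\nabla^\perp\omega$. Then \eqref{frame} becomes
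\begin{equation}\label{hodge}
\begin{gathered}
\partial_tw=-\nabla\mathcal B-X^*(qu^\perp)+\nu S\,\nabla(\omega\circ X),\\
\mathcal B=\tfrac12a(w-z)\cdot(w-z)+\beta\vartheta-\nu(\dv u)\circ X,
\end{gathered}
\end{equation}
where $S$ is a matrix with $\|S\|_{C^1}\le C_0$. We have $\curl w=J\,(\omega\circ X)+\curl z$, so \eqref{kelvin} gives
\begin{equation}\label{L1}
\|\omega\circ X\|_1+\|\curl w\|_1\le C,\qquad \|X^*(qu^\perp)\|_1\le C\mu .
\end{equation}
Integrating \eqref{hodge} over $\Omega$ gives $|\frac d{dt}\int w|\le C\mu$. Since $\int DX=I$, we also have $\int w=m+\int X^*\Pi u+\int z=m+O(1)$. Hence
\begin{equation}\label{mean}
|m(t)|+\Big|\int_\Omega w(t)\Big|\le2|m(0)|+C\le C\mu/A .
\end{equation}

Let $\ell=A/\mu$, let $\varrho_\ell\ge0$ be a standard mollifier supported in $B_\ell$, and put
\[
\phi=\varrho_\ell*\Delta^{-1}\dv w .
\]
The kernel of $\varrho_\ell*\nabla\Delta^{-1}$ is bounded by $C_0/\ell$, and its gradient by $C_0/\ell^2$. The Hodge decomposition of $w$, together with \eqref{L1} and \eqref{mean}, gives
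\begin{equation}\label{phix}
\nabla\phi=\varrho_\ell*w+O(\mu/A),\qquad \nabla^2\phi=O(\mu^2/A).
\end{equation}
Now apply $\varrho_\ell*\Delta^{-1}\dv$ to \eqref{hodge}. By \eqref{L1}, the last two terms contribute $O(\mu/\ell)$ and $O(\ell^{-2})$. The term $(\dv u)\circ X=\operatorname{tr}(D(u\circ X)DX^{-1})$ contributes $O(\mu/\ell)$ after an integration by parts. The terms containing $\vartheta$ or $z$ are $O(\mu)$. Thus
\begin{equation}\label{phit}
\partial_t\phi=-\tfrac12\varrho_\ell*(aw\cdot w)+\tfrac12\int_\Omega aw\cdot w+O(\mu^2/A).
\end{equation}

Call $(t,x)$ \emph{flat} if $|w(t,y)-w(t,x)|\le\mu/A$ for $|y-x|\le\ell$. At a flat point $b\cdot\nabla\phi$ and $\varrho_\ell*(aw\cdot w)$ both equal $aw\cdot w+O(\mu^2/A)$. So at every flat point
\begin{equation}\label{Dphi}
\DD\phi\ge\tfrac13|w|^2+\tfrac13\|w\|_2^2-C\mu^2/A .
\end{equation}

\step{3}{The Bernstein estimate}
We claim that for $0\le t_1<t_2\le\tau$,
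\begin{equation}\label{bern}
\max_\Omega\Big[\frac{t_2-t_1}6|w(t_2)|^2-\phi(t_2)\Big]+\frac13\int_{t_1}^{t_2}\|w\|_2^2
\le\max_\Omega(-\phi(t_1))+\frac{C\mu}A .
\end{equation}
Let $k(t)=\frac1{A\mu}+\frac{t-t_1}3$, so that $k\le\frac4{3\mu}$. With a constant $C_1$ chosen below, set
\[
G=\tfrac12k|w|^2-\phi+\frac13\int_{t_1}^t\|w\|_2^2-C_1\frac{\mu^2}A(t-t_1).
\]
Let $(t_0,x_0)$ be a maximum point of $G$ on $[t_1,t_2]\times\Omega$. Suppose that $t_0>t_1+2\mu^{-2}$.

We first show that $(t_0,x_0)$ is flat. Consider the cylinder $t_0-\mu^{-2}<t\le t_0$, $|x-x_0|<2\ell$. By \eqref{phix} and \eqref{phit}, $|\nabla\phi|\le C\mu$ and $|\partial_t\phi|\le C\mu^2$. So $G-\frac12k(t_0)|w|^2$ oscillates by at most $CA$ on this cylinder. Maximality and $k\ge1/(A\mu)$ imply that
\[
|w|^2\le|w(t_0,x_0)|^2+CA^2\mu
\]
there. Define $U(t,y)=\mu^{-1}w(t_0+t/\mu^2,x_0+y/\mu)$ on $(-1,0]\times B_{2A}$. Then $|U|\le2$ and $|U|^2\le|U(0,0)|^2+CA^2/\mu$. By \eqref{Dw}, with $a$ and $b$ evaluated at the rescaled point,
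\[
|\partial_tU+\mu^{-1}b\cdot\nabla U-\nu\,a:\nabla^2U|\le C\mu^{-1}(1+|\nabla U|),\qquad \mu^{-1}|b|\le C .
\]
If $\mu_*$ is large enough in terms of $A$, Lemma \ref{lem:flat} with $\delta=1/A$ shows that $(t_0,x_0)$ is flat.

At this point \eqref{Dw2} and \eqref{Dphi} give
\[
\DD G\le\tfrac16|w|^2+k\,(C_0\eta|w|^3+C\mu^2)-\tfrac13|w|^2+(C-C_1)\mu^2/A .
\]
We have $k|w|\le\frac83$ and $k\mu^2\le2\mu\le\mu^2/A$. So the right side is negative if $\eta$ is a small absolute constant and $C_1$ is large, independently of $A$. This contradicts $\DD G\ge0$ at the maximum.

Hence $t_0\le t_1+2\mu^{-2}$. Using $|\partial_t\phi|\le C\mu^2$ again, we get $\max G\le\max(-\phi(t_1))+C\mu/A$. Evaluating $G$ at time $t_2$ proves \eqref{bern}.

\step{4}{Return to the fixed frame}
We have $w=\nabla(\pi\circ X)+X^*(m+\Pi u)+z$. By interpolation,
\[
\|\Pi u\|_3\le\|\Pi u\|_{3/2}^{1/3}\|\Pi u\|_6^{2/3}\le C\mu^{2/3}\le C\mu/A .
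\]
Together with \eqref{mean}, this gives $\Delta^{-1}\dv w=\pi\circ X-\int\pi\circ X+O(\mu/A)$. Mollification changes this function by $O(\ell^{1/3}\mu)=O(\mu/A)$. Since $\int J\,(\pi\circ X)=\int\pi=0$,
\[
\Big|\int_\Omega\pi\circ X\Big|\le\|\pi\|_\infty\|J-1\|_1\le C_0\varepsilon\mu .
\]
Thus $\|\phi-\pi\circ X\|_\infty\le C_0\varepsilon\mu+C\mu/A$. Now \eqref{bern} with $t_1=0$, $t_2=\tau$ gives
\[
\Psi(\tau)-\Psi(0)\le-\tfrac13\mathcal I+C_0\varepsilon\mu+C\mu/A,\qquad \mathcal I:=\int_0^\tau\|w\|_2^2 .
\]
Let $K=3/(c_2\alpha^4)$, where $c_2$ is an absolute constant fixed in Step 5. Take $c_1$ small compared with $c_2$, and then $A$ large. We obtain
\begin{equation}\label{Psi}
K(\Psi(\tau)-\Psi(0))\le-\frac{\mathcal I}{c_2\alpha^4}+\frac\mu8 .
\end{equation}
With \eqref{crude}, this proves the first line of \eqref{Vstep}.

\step{5}{Decay over a full step}
Let $\tau=\alpha/\mu$. If $\mathcal I\ge c_2\alpha^4\mu$, then \eqref{crude} and \eqref{Psi} give $V(\tau)-V(0)\le-\frac34\mu$.

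Otherwise there are $t_1\in[0,\tau/3]$ and $t_2\in[2\tau/3,\tau]$ with $\|w(t_j)\|_2^2\le3c_2\alpha^3\mu^2$. Then
\[
\|\phi(t_j)\|_\infty\le C_0\|w(t_j)\|_3\le C_0\|w(t_j)\|_2^{2/3}\|w(t_j)\|_\infty^{1/3}\le C_0c_2^{1/3}\alpha\mu .
\]
By \eqref{bern}, $\|w(t_2)\|_\infty^2\le(C_0c_2^{1/3}+C/(\alpha A))\mu^2$. This is at most $\mu^2/64$ for $c_2$ small and $A$ large. By \eqref{crude}, $M(\tau)\le\mu/4$. With \eqref{Psi} we conclude that $V(\tau)-V(0)\le\frac38\mu-M(0)$. In both cases the second line of \eqref{Vstep} holds.
\end{proof}

\subsubsection*{Global existence and moments for the atmosphere}

\begin{theorem}\label{th:atm}
For every admissible $\Theta$ we have $T^*=\infty$ almost surely. For every $T$ there are $c,C,\delta>0$ such that
\begin{gather}
\E\exp\Big(c\sup_{t\le T}M(t)+c\int_0^TM^2\Big)\le C,\label{exp}\\
\sup_{0\le t\le T-\delta}\E\exp\Big(\frac{c_3}{\Lambda^{3/4}\Lambda_0^{1/4}}\int_t^{t+\delta}M^2\Big)\le C.\label{window}
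\end{gather}
Here $c_3>0$ is absolute, and $c,C,\delta$ depend only on $T,B,\Lambda,\Lambda_0$, a bound for $\|u_0\|_{H^2}$, and the coefficients of the model other than $\xi$.
\end{theorem}

\begin{proof}
\step{1}{The time steps}
Take $\alpha=(\Lambda_0/\Lambda)^{1/8}$ in Proposition \ref{prop:step}. Let $T_0=0$ and
\begin{gather*}
r_k=\mu_*+A|m(T_k)|,\qquad \mu_k=M(T_k)+r_k,\\
T_{k+1}=T_k+\min(\alpha/\mu_k,\tau^X_k),
\end{gather*}
where $\tau_k^X$ is the exit time \eqref{good} for $X$ and $z$ restarted at $T_k$. The bounds \eqref{kelvin} hold at all times, so the proposition applies on each step with the same constants. In particular $T_k<T^*$ for all $k$.

Let $S_k$ be the event $\{T_{k+1}-T_k<\alpha/\mu_k\}$. Off $S_k$, use \eqref{Vstep} and $r_k\le\mu_k/4+r_k^2/\mu_k$. In all cases we obtain
\begin{gather}
V(T_{k+1})-V(T_k)+\tfrac14\mu_k\le\mu_k1_{S_k}+\alpha^{-1}r_k^2(T_{k+1}-T_k),\label{rec}\\
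\int_{T_k}^{T_{k+1}}M^2\le2\alpha\mu_k .\label{M2}
\end{gather}

\step{2}{Short steps are rare}
We have $\varepsilon^2/\Lambda_0=c_1^2/\Lambda$. Enlarge $\mu_*$ if necessary. By \eqref{exit} and the strong Markov property of $W$,
\[
\PP(S_k\mid\mathcal F_{T_k})\le3e^{-2\lambda\mu_k},\qquad \lambda=\frac{c_4}{\alpha\Lambda},
\]
with $c_4>0$ absolute. For $\mu_*$ large it follows that
\[
\E\big[e^{\lambda\mu_k1_{S_k}-(T_{k+1}-T_k)}\mid\mathcal F_{T_k}\big]\le e^{-\alpha/\mu_k}+3e^{-\lambda\mu_k}\le1 .
\]
The products of these exponentials form a positive supermartingale. Stop it at the first $n$ with $T_n\ge T$, where $T_n\le T+1$. Fatou's lemma gives
\begin{equation}\label{Y}
\E e^{\lambda Y}\le e^{T+1},\qquad Y:=\sum_{k:\,T_k<T}\mu_k1_{S_k}.
\end{equation}

\step{3}{The mean velocity}
Integrate \eqref{lamb} over $\Omega$ and use \eqref{vort} to compute the It\^o correction:
\[
dm=-\int_\Omega q\Big(u+\frac12\sum_i\xi_i\cdot\nabla\xi_i\Big)^\perp dx\,dt-d\mathsf n,\qquad
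d\mathsf n=\sum_i\Big(\int_\Omega q\xi_i^\perp dx\Big)dW^i .
\]
By \eqref{kelvin}, the quadratic variation of $\mathsf n$ grows at rate at most $\Gamma^2\Lambda$. Hence $\mathsf n^*=\sup_{t<T\wedge T^*}|\mathsf n_t|$ has Gaussian tails, and
\[
\mathcal Y=1+Y+(\mathsf n^*)^2
\]
has a finite exponential moment of some positive order. Put $\Sigma_n=\sum_{k<n}\mu_k$. For $T_k<T$, the equation for $m$, the Cauchy--Schwarz inequality and \eqref{M2} give $r_k^2\le C(\mathcal Y+\Sigma_k)$. Summing \eqref{rec} and using $V\ge0$, we get, whenever $T_{n-1}<T$,
\[
\Sigma_n\le C\mathcal Y+C\sum_{k<n}\Sigma_k\,(T_{k+1}-T_k).
\]
The discrete Gronwall inequality yields
\begin{equation}\label{sum}
\sum_{k:\,T_k<T}\mu_k\le C\mathcal Y,\qquad \max_{k:\,T_k<T}r_k^2\le C\mathcal Y .
\end{equation}
Since $\mu_k\ge1$, only finitely many steps begin before $T$. Thus $T^*>T$. Estimate \eqref{exp} follows from \eqref{M2}, \eqref{sum} and the bound $M\le\frac98\mu_k$ on step $k$.

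\step{4}{Short windows}
Let $\delta\le1$ and $t+\delta\le T$. If $t\le\delta$, put $j=0$. Otherwise let $j$ minimize $\mu_k$ among the steps that meet $[t-\delta,t]$. Each such step has length at most $1/\mu_k\le\mu_k/\mu_j^2$, so $\delta\le C\mathcal Y/\mu_j^2$. In either case
\[
V(T_j)\le C\mu_j\le C(\mathcal Y/\delta)^{1/2}.
\]
Let $n$ be the first index with $T_n\ge t+\delta$, and sum \eqref{rec} over $j\le k<n$. All these steps except the first and the last lie in $[t-\delta,t+\delta]$. For those two, $\alpha^{-1}r_k^2(T_{k+1}-T_k)\le r_k\le C\mathcal Y^{1/2}$. By \eqref{M2},
\[
\int_t^{t+\delta}M^2\le8\alpha Y+C\big(\delta\mathcal Y+(\mathcal Y/\delta)^{1/2}\big)\le8\alpha Y+C(\delta\mathcal Y+\delta^{-2}).
\]
For small $\delta$, \eqref{Y} and the Cauchy--Schwarz inequality bound the exponential moment of order $\lambda/(16\alpha)$. Since $\lambda/\alpha=c_4\Lambda^{-3/4}\Lambda_0^{-1/4}$, this is \eqref{window}.
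\end{proof}

By \eqref{Hs}, \eqref{kelvin} and \eqref{exp}, all moments of $\|\psi\|_{\ZZ^s_T}$ are finite when $\Theta\in L^2(0,T;H^{s-1})$.

\begin{lemma}[Stability]\label{lem:stab}
Let $\psi_1,\psi_2$ solve \eqref{salt} with the same Brownian motions, admissible temperatures $\Theta_1,\Theta_2$, and noise fields $\xi^1,\xi^2$ in a bounded subset of $\mathcal X$. Put $\nu_*=\min(\nu,\kappa)$. Then $\mathcal E=\|\psi_1-\psi_2\|_2^2$ satisfies
\begin{align*}
d\mathcal E\le{}&\big(C+C_0\nu_*^{-1}(M_1^2+M_2^2)\big)\mathcal E\,dt+C\|\Theta_1-\Theta_2\|_2^2\,dt\\
&+C\|\xi^1-\xi^2\|_{\mathcal X}^2(1+\|\psi_2\|_{H^2}^2)\,dt+d\mathcal M .
\end{align*}
\end{lemma}

\begin{proof}
Let $(h,\chi)=\psi_1-\psi_2$ and apply It\^o's formula. In the terms $\int h\cdot(h\cdot\nabla u_2)$ and $\int\chi\,h\cdot\nabla\theta_2$, integrate by parts to remove the derivative from $\psi_2$. The nonlinear terms are then bounded by $C_0(M_1+M_2+B)\mathcal E^{1/2}\|\nabla(h,\chi)\|_2$. The noise terms are handled by \eqref{comm} with $j=0$. The difference of the noise fields adds at most $Cd\,\|(h,\chi)\|_{H^1}+Cd^2$, where $d=\|\xi^1-\xi^2\|_{\mathcal X}(1+\|\psi_2\|_{H^2})$. Young's inequality absorbs all gradients into the dissipation.
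\end{proof}

\subsubsection*{The coupled system}

We call $\xi$ \emph{non-degenerate} if there are $r\ge0$, $C>0$ and a linear map $\zeta\mapsto\mathsf k(\zeta)\in\ell^2$, defined on trigonometric polynomial vector fields, such that
\begin{equation}\label{nd}
\sum_i\mathsf k_i(\zeta)\xi_i=\zeta,\qquad |\mathsf k(\zeta)|_{\ell^2}\le C\|\zeta\|_{H^r}.
\end{equation}
This holds if $\xi$ contains all the fields
\begin{equation}\label{modes}
\epsilon(1+|n|)^{-r}\cos(2\pi n\cdot x)e_j,\qquad \epsilon(1+|n|)^{-r}\sin(2\pi n\cdot x)e_j,
\end{equation}
with $n\in\mathbb Z^2$ and $j=1,2$, for some $\epsilon>0$ and $r>s+4$. We can now state the main result.

\begin{theorem}[Global solutions of the SALT model]\label{th:main}
Let $s\ge2$ be an integer.
\begin{enumerate}[(a)]
\item For every $\xi\in\mathcal X$ and all data in $H^s$, the SALT model has a global pathwise solution on the given stochastic basis. Every solution satisfies \eqref{exp}, and $\E\|\psi\|_{\ZZ^s_T}^p<\infty$ for all $p,T<\infty$.
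\item The solution is pathwise unique, for all data, if either of the following holds.
\begin{enumerate}[(i)]
\item $\Lambda(\xi)^3\Lambda_0(\xi)<c_*\min(\nu,\kappa)^4$, where $c_*>0$ is an absolute constant. This includes all divergence-free noise.
\item $\xi$ is non-degenerate.
\end{enumerate}
\item The set $\mathcal U$ of those $\xi$ for which uniqueness holds for all data in $H^2$ is a dense $G_\delta$ in $\mathcal X$. For $\xi\in\mathcal U$, the map from data in $H^s$ to solutions in $L^p(\Xi;C([0,T];L^2))$ is continuous for all $p,T<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1}{Existence}
Let $\mathcal C=C([0,\infty);\Pi H^1)$, with the topology of locally uniform convergence. Given $F\in\mathcal C$, solve \eqref{ocean} in $\ZZ^2$. Then solve \eqref{salt} with the resulting $\Theta$, and set $\Phi(F)=\E\,\Pi u$. Solutions of the model with $s=2$ correspond exactly to fixed points of $\Phi$.

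The bounds on $\Theta$ in $L^\infty$ and in $L^2(0,T;H^1)$ do not depend on $F$. By Theorem \ref{th:atm} and \eqref{Hs}, neither do the bounds on the moments of $\|\psi\|_{\ZZ^2_T}$. The It\^o drift of $u$ has $L^2$ norm at most $C(1+\|\psi\|_{H^2}^2)$. So on $[0,T]$ the function $\Phi(F)$ is bounded in $H^2$ and Lipschitz in time with values in $L^2$, uniformly in $F$. By the Arzel\`a--Ascoli theorem, $\Phi$ maps $\mathcal C$ into a compact convex set. One such set serves for all data and noise fields in given bounded subsets of $H^2$ and $\mathcal X$.

Next we prove joint continuity. Let $F_n\to F$ in $\mathcal C$ and $\xi^n\to\xi$ in $\mathcal X$, and let the data converge in $L^2$ while staying bounded in $H^2$. By Lemma \ref{lem:ocean}, the oceans converge in $C([0,T];L^2)$. Apply Lemma \ref{lem:stab} to $\psi_n$ and $\psi$, and let $I_t$ be the time integral of the coefficient of $\mathcal E$. Lenglart's inequality gives $\sup_{t\le T}e^{-I_t}\mathcal E_t\to0$ in probability. Since $\E I_T$ and all moments of $\sup_{t\le T}\mathcal E_t$ are bounded, $\psi_n\to\psi$ in $L^p(\Xi;C([0,T];L^2))$ for every $p$. By compactness, the corresponding values of $\Phi$ converge in $\mathcal C$.

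The Schauder--Tychonoff theorem now gives a fixed point. If $2\le j<s$ and $\|\psi\|_{\ZZ^j_T}$ has all moments, then $F\in C([0,T];H^j)$. Lemma \ref{lem:ocean} puts the ocean in $\ZZ^{j+1}_T$, and Lemma \ref{lem:local} gives all moments of $\|\psi\|_{\ZZ^{j+1}_T}$. Induction proves (a).

\step{2}{Uniqueness under (i)}
Since the inequality in (i) is strict, we can choose $\Lambda\ge\Lambda_0>0$ with $\Lambda^3\Lambda_0\le c_*\nu_*^4$. Suppose that two solutions agree up to a deterministic time $t_0\le T-\delta$. Let $I_t$ be the integral from $t_0$ to $t$ of the coefficient of $\mathcal E$ in Lemma \ref{lem:stab}. If $c_*$ is small, \eqref{window} and the Cauchy--Schwarz inequality give $\E\exp I_{t_0+\delta}\le C$. For $t\in[t_0,t_0+\delta]$,
\begin{align*}
\|F_1(t)-F_2(t)\|_2^2&\le\big(\E\,\mathcal E_t^{1/2}\big)^2\le\E[e^{I_t}]\,\E[e^{-I_t}\mathcal E_t]\\
&\le C\int_{t_0}^t\|\Theta_1-\Theta_2\|_2^2\le C\int_{t_0}^t\|F_1-F_2\|_2^2,
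\end{align*}
where the last step is \eqref{oceanlip}. So $F_1=F_2$ up to time $t_0+\delta$, and the solutions agree there. Iteration from $t_0=0$ proves uniqueness.

\step{3}{A controlled atmosphere}
Assume (ii), and let $(\psi,v,\Theta)$ and $(\psi',v',\Theta')$ be two solutions with the same data. Fix $t_*\le T$ and put $\delta^2=\int_0^{t_*}\|\Theta'-\Theta\|_\infty^2$. We shall prove
\begin{equation}\label{lip}
\|\E\,\Pi u'(t_*)-\E\,\Pi u(t_*)\|_{H^{-1}}\le C\delta ,
\end{equation}
with $C$ independent of $t_*$. Uniqueness then follows from \eqref{oceanlip} and Gronwall's inequality.

Define
\[
y_t=1+\|\psi(t)\|_{H^3},\qquad \NN_t=2+\sup_{t'\le t}\|\psi(t')\|_{H^2}+\int_0^ty^2,\qquad N_t=L\NN_t^3,
\]
where $L\ge1$ is a constant chosen below. The process $\NN$ is continuous and increasing, $\NN_T$ has all moments, and $\int_0^Ty^2\NN^{-2}\le1$. Let $P_N$ be the projection onto the Fourier modes of frequency at most $N$.

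Let $\tilde\psi$ solve \eqref{salt} with the same initial value, with $\Theta'$ in place of $\Theta$, and with $W$ replaced by $\tilde W=W+\int_0^{\cdot\wedge\tau_n}\mathsf k(\zeta)\,dt$. Here
\[
h=\tilde u-u,\qquad \zeta=-P_{N_t}h,
\]
and, for a small $\epsilon_0\in(0,1)$ and large $n$,
\[
\tau_n=t_*\wedge\inf\{t:\ \|h\|_{H^1}\ge\epsilon_0\ \text{ or }\ \NN_t+\|\tilde\psi\|_{H^2}\ge n\}.
\]
The feedback adds a locally Lipschitz drift from $H^2$ to $H^1$. So $\tilde\psi$ exists up to $\tau_n$ as in Lemma \ref{lem:local}, and the control is bounded. By Girsanov's theorem $\tilde W$ is a Brownian motion under an equivalent measure $\PP_n$. Under $\PP_n$, Theorem \ref{th:atm} continues $\tilde\psi$ to $[0,T]$, and $\tilde\psi$ has the law that $\psi'$ has under $\PP$.

Put $e=h+\zeta=(I-P_N)h$, $\chi=\tilde\theta-\theta$ and $\rho=\curl h$. Up to time $\tau_n$, the transporting drift of $\tilde q$ and $\tilde\theta$ is $\tilde u+\zeta=u+e$. Subtracting the equations, with the velocity in the form \eqref{lamb}, gives
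\begin{align*}
d\rho+[\dv(\rho(u+e))+\dv(qe)-\nu\Delta\rho]\,dt+\textstyle\sum_i\dv(\xi_i\rho)\circ dW^i&=0,\\
d\chi+[(u+e)\cdot\nabla\chi+e\cdot\nabla\theta-\gamma(\chi-\Theta'+\Theta)-\kappa\Delta\chi]\,dt+\textstyle\sum_i\xi_i\cdot\nabla\chi\circ dW^i&=0,\\
dh+[\mathcal R-\nu\Delta h]\,dt+\textstyle\sum_i\Lie_{\xi_i}h\circ dW^i&=0,
\end{align*}
where
\[
\mathcal R=\nabla\big(e\cdot\tilde u-\tfrac12|h|^2+\beta R\cdot\zeta+\beta\chi\big)+\rho u^\perp+\tilde qe^\perp .
\]
The point of the control is that only the high modes $e$ of $h$ now force $\rho$ and $\chi$.

\step{4}{Estimates for the controlled difference}
We work on $[0,\tau_n]$, with constants independent of $n$. We have $\|e\|_{H^1}+\|e\|_\infty\le CN^{-1}\|h\|_{H^2}$. So \eqref{scalar} gives
\[
\|\rho\|_1+\|\chi\|_\infty\le CD,\qquad D_t:=\delta+\int_0^tN^{-1}y\,\|h\|_{H^2}\,dt' .
\]
Now use $\|\chi_1\chi_2\|_{H^1}\le C\|\chi_1\|_{H^1}\|\chi_2\|_{H^2}$, the identity $\tilde u=u+h$, and Nash's inequality $\|\rho\|_2^2\le C\|\rho\|_1\|\rho\|_{H^1}$. They give
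\[
\|\mathcal R\|_2^2\le C\big[(L^{-2}+\epsilon_0^2)\|h\|_{H^2}^2+\|h\|_{H^1}^2+\|\nabla\chi\|_2^2+\NN^2D\|h\|_{H^2}\big].
\]
By It\^o's formula, \eqref{comm} and $\|\chi\|_\infty\le CD$,
\begin{align*}
d\|h\|_{H^1}^2+\nu\|h\|_{H^2}^2dt&\le C(\|h\|_{H^1}^2+\|\mathcal R\|_2^2)\,dt+d\mathcal M,\\
d\|\chi\|_2^2+\kappa\|\nabla\chi\|_2^2dt&\le C(\NN^2D^2+\|h\|_2^2+\|\Theta'-\Theta\|_\infty^2)\,dt+d\mathcal M .
\end{align*}
Take $L$ and $C_2$ large and $\epsilon_0$ small. Then $\mathcal E=\|h\|_{H^1}^2+C_2\|\chi\|_2^2$ satisfies
\[
d\mathcal E+\tfrac\nu2\|h\|_{H^2}^2dt\le C(\mathcal E+\NN^4D^2+\|\Theta'-\Theta\|_\infty^2)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\mathcal E^2dt .
\]
Since $N\ge\NN^3$, we also have
\[
\tfrac d{dt}D^2\le\tfrac\nu2\NN^{-4}\|h\|_{H^2}^2+Cy^2\NN^{-2}D^2 .
\]
As $\NN$ is increasing, $\mathcal G=\NN^{-4}\mathcal E+D^2$ satisfies $\mathcal G_0=\delta^2$ and
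\[
d\mathcal G\le C(1+y^2\NN^{-2})\mathcal G\,dt+C\|\Theta'-\Theta\|_\infty^2dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\mathcal G^2dt .
\]
The time integral of the coefficient of $\mathcal G$ is bounded by a deterministic constant. The BDG and Gronwall inequalities therefore give $\E\sup_{t\le\tau_n}\mathcal G^2\le C\delta^4$. By the Cauchy--Schwarz inequality, the moments of $\NN_T$, and \eqref{nd},
\begin{equation}\label{cost}
\E\sup_{t\le\tau_n}\|h\|_{H^1}^2+\E\int_0^{\tau_n}|\mathsf k(\zeta)|^2dt\le C\delta^2 .
\end{equation}

\step{5}{Uniqueness under (ii)}
The relative entropy of $\PP$ with respect to $\PP_n$ is $\frac12\E\int_0^{\tau_n}|\mathsf k(\zeta)|^2dt$. By \eqref{cost} and Pinsker's inequality, $\|\PP-\PP_n\|_{TV}\le C\delta$. Using \eqref{cost} once more,
\[
\PP(\tau_n<t_*)\le C\delta+\PP(\NN_T\ge n/2)+\PP\Big(\sup_{t\le T}\|\psi'\|_{H^2}\ge n/2\Big).
\]
The last two terms tend to $0$ as $n\to\infty$. By \eqref{kelvin} and $L^{3/2}\subset H^{-1}$, both $\Pi u$ and $\Pi\tilde u$ are bounded in $H^{-1}$ by a deterministic constant. Since $\E\,\Pi u'=\E_{\PP_n}\Pi\tilde u$, the left side of \eqref{lip} is at most
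\[
C\|\PP-\PP_n\|_{TV}+C\,\PP(\tau_n<t_*)+\E\sup_{t\le\tau_n}\|h\|_2 .
\]
Letting $n\to\infty$ proves \eqref{lip}, and hence (b).

\step{6}{Generic uniqueness and continuity}
Let $\mathcal O_n$ be the set of $\xi$ with the following property: for all data of $H^2$ norm at most $n$, any two fixed points of $\Phi$ satisfy $\sup_{t\le n}\|F-F'\|_{H^1}<1/n$. Then $\mathcal U=\bigcap_n\mathcal O_n$.

The ball of $H^2$ is compact in $L^2$. So the compactness and joint continuity from Step 1 show that the complement of $\mathcal O_n$ is closed. Any $\xi$ can be approximated in $\mathcal X$ by keeping finitely many of its terms and appending the fields \eqref{modes} with small $\epsilon$. Hence $\mathcal U$ is dense, by (ii).

Finally let $\xi\in\mathcal U$ and let the data converge. The corresponding fixed points lie in a compact set, and every limit point is the unique fixed point for the limiting data. So they converge, and by Step 1 the solutions converge too.
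\end{proof}

\subsection{The LA-SALT model}

Solutions are understood as in Definition \ref{def:sol}, with \eqref{la} in place of \eqref{salt} and with $\E\|\psi\|_{\ZZ^s_T}^2<\infty$ for all $T$. As observed in \cite{DHL,CHK}, the expectation obeys a closed equation.

\begin{theorem}[Global solutions of the LA-SALT model]\label{th:LA}
For every $\xi\in\mathcal X$ and all data in $H^s$, the LA-SALT model has a unique global pathwise solution. It satisfies $\E\|\psi\|_{\ZZ^s_T}^p<\infty$ for all $p,T<\infty$.
\end{theorem}

\begin{proof}
{\bf Uniqueness.} Take expectations in the It\^o form of \eqref{la}. The mean $\hat\psi=(\hat u,\hat\theta)\in\ZZ^s$ satisfies
\begin{align*}
\partial_t\hat u+\Lie_{\hat u}\hat u+f\hat u^\perp+\beta\nabla(R\cdot\hat u+\hat\theta)&=\nu\Delta\hat u+\tfrac12\textstyle\sum_i\Lie_{\xi_i}(\Lie_{\xi_i}\hat u+g_i),\\
\partial_t\hat\theta+\hat u\cdot\nabla\hat\theta-\gamma(\hat\theta-\Theta)&=\kappa\Delta\hat\theta+\tfrac12\textstyle\sum_i(\xi_i\cdot\nabla)^2\hat\theta .
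\end{align*}
Since $\Lie_{\hat u}\hat u=\hat u\cdot\nabla\hat u+\nabla\frac12|\hat u|^2$, this is \eqref{gen} with $\epsilon=1$ and
\[
a_1=\nu I+\tfrac12\sum_i\xi_i\otimes\xi_i,\qquad a_2=\kappa I+\tfrac12\sum_i\xi_i\otimes\xi_i .
\]
By Theorem \ref{th:det}, $(\hat\psi,v,\Theta)$ is uniquely determined. Given $\hat u$ and $\Theta$, system \eqref{la} is linear. It is coercive for $H^{s+1}\subset H^s\subset H^{s-1}$, by \eqref{comm} and the bound
\[
\|\Lie_{\hat u}u\|_{H^{s-1}}+\|\hat u\cdot\nabla\theta\|_{H^{s-1}}\le C\|\hat u\|_{H^s}\|\psi\|_{H^s}.
\]
So it has exactly one solution \cite{LR}. All moments of that solution in $\ZZ^s_T$ are finite, by It\^o's formula and the BDG inequality.

{\bf Existence.} Take $(\hat\psi,v,\Theta)$ from Theorem \ref{th:det}, and let $\psi$ solve the linear system just described. Then $\E\psi$ and $\hat\psi$ solve the same linear parabolic system with the same data. Hence $\E\psi=\hat\psi$, and $(\psi,v,\Theta)$ solves the LA-SALT model.
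\end{proof}

\section{Summary conclusion and outlook}\label{sec:end}

\begin{enumerate}
\item All three models of \cite{CHK} have global solutions, under the regularity assumptions on data and noise made there. For SALT the solutions are probabilistically strong and have moments of all orders, so the expected wind and the higher climate statistics are defined for all time.
\item We have not proved uniqueness for the SALT model for every $\xi\in\mathcal X$. For degenerate noise that violates condition (i), the exponential moment in \eqref{window} is too weak for Lemma \ref{lem:stab}, and the control of Step 3 is unavailable. We have no counterexample. Any non-uniqueness would have to appear in the ocean, since the ocean determines the atmosphere.
\item The variant simulated in \cite{SK} is posed in a channel and has the atmospheric temperature equation in conservation form. Our proofs use periodicity and the maximum principle for $\theta$, so they do not cover that variant.
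\end{enumerate}

\appendix

\section{The exit time of the stochastic flow}\label{app:flow}

\paragraph{Summary.} We prove \eqref{exit} and the regularity of $X$ and $z$.

\medskip
It suffices to prove the moment bounds below for finitely many smooth $\xi_i$. They pass to the limit by approximation and weak lower semicontinuity. In It\^o form,
\begin{align*}
dX&=\textstyle\sum_i\xi_i(X)\,dW^i+\frac12\sum_i(\xi_i\cdot\nabla\xi_i)(X)\,dt,\\
dz&=\textstyle\sum_iX^*g_i\,dW^i+\frac12\sum_iX^*(\Lie_{\xi_i}g_i)\,dt,\\
d\log J&=\textstyle\sum_i(\dv\xi_i)(X)\,dW^i+\frac12\sum_i(\xi_i\cdot\nabla\dv\xi_i)(X)\,dt .
\end{align*}
For a process $H$, let $[H]_p$ be the $L^p(\Xi)$ norm of $\sup_{t\le\tau}|H_t|$. For $p\ge2$, the BDG inequality reads $[\int H\,dW]_p\le C_0\sqrt{p\tau}\,[\,|H|_{\ell^2}]_p$.

Fix $x\in\Omega$ and assume that $p\Lambda\tau$ is below a small absolute constant. For $1\le j\le4$, the derivative $D^jX(x)$ solves a linear equation. Its source is a polynomial of degree at most $4$ in the lower derivatives, with coefficients controlled by $\Lambda$. The linear term contributes $C_0\sqrt{p\Lambda\tau}\,[D^jX(x)]_p$ and can be absorbed. The source is estimated by H\"older's inequality and induction on $j$, with $p$ replaced by a bounded multiple of $p$. Inserting the result into the equations for $z$ and $\log J$, we obtain
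\begin{gather*}
[D^j(X-\mathrm{id})(x)]_p\le C_0\sqrt{p\Lambda\tau}\quad(0\le j\le4),\\
[D^jz(x)]_p\le C_0Z\sqrt{p\Lambda\tau}\quad(0\le j\le3),\\
[\log J(x)]_p\le C_0\sqrt{p\Lambda_0\tau}+C_0\Lambda\tau .
\end{gather*}
For $p\ge4$, integrate the $p$-th powers over $x$ and use $W^{1,4}\subset C^{1/2}$. The same three bounds then hold for $\|X-\mathrm{id}\|_{C^3}$, $\|z\|_{C^2}$ and $\|\log J\|_1$, respectively. Take
\[
p=c\,\tau^{-1}\min\{\eta^2/\Lambda,\ \varepsilon^2/\Lambda_0\},
\]
with $c$ a small absolute constant. Let $\tau$ be so small that $p\ge4$ and $C_0\Lambda\tau\le\varepsilon/10$. By Markov's inequality, each of the three thresholds in \eqref{good} is reached by time $\tau$ with probability at most $e^{-p}$. This is \eqref{exit}.

The same computation bounds time increments. By Kolmogorov's criterion, $X$ and $z$ are H\"older continuous in time with values in $W^{4,4}$ and $W^{3,4}$. This holds first on short intervals, and then on all bounded intervals by the flow property. Hence $D^3X$ and $D^2z$ are H\"older continuous in $(t,x)$.

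\section{Flatness near a maximum}

\paragraph{Summary.} We prove the quantitative strong maximum principle used in Proposition \ref{prop:step}.

\begin{lemma}\label{lem:flat}
Given $A,K\ge1$ and $\delta>0$, there is $\delta'\in(0,1)$ with the following property. On $(-1,0]\times B_{2A}$, let $a$ be as in {\rm(IR)}, let $|b|\le K$, and let $U$ be a vector function of class $C^{1,2}$ with $|U|\le2$. Suppose that
\[
|\partial_tU+b\cdot\nabla U-a:\nabla^2U|\le\delta'(1+|\nabla U|),\qquad |U|^2\le|U(0,0)|^2+\delta' .
\]
Then $|U(0,y)-U(0,0)|\le\delta$ for $|y|\le A$.
\end{lemma}

\begin{proof}
By (IR), on $Q=(-\frac12,0]\times B_{3A/2}$ the gradient of $U$ is bounded and $U$ is $\frac12$-H\"older in time, uniformly in $\delta'$. Put $U_0=U(0,0)$ and $H=\frac12\delta'+U_0\cdot(U_0-U)$. Then
\[
H\ge\tfrac12|U-U_0|^2\ge0,\qquad H(0,0)=\tfrac12\delta',
\]
and $|\partial_tH+b\cdot\nabla H-a:\nabla^2H|\le C\delta'$ on $Q$.

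The Krylov--Safonov Harnack inequality \cite{KrS} states that, for such a nonnegative function and $0<t<\frac14$, the supremum of $H(-t,\cdot)$ over $B_A$ is at most a constant $C(t,A,K)$ times the sum of $H(0,0)$ and the sup norm of the source. So this supremum is at most $C_t\delta'$. For $|y|\le A$ it follows that
\[
|U(0,y)-U_0|\le Ct^{1/2}+(2C_t\delta')^{1/2}.
\]
Choose $t$ small, and then $\delta'$.
\end{proof}

\end{document}
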